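\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[text={6in,8.6in},centering]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{den}[thm]{Definition}
\newtheorem{oss}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[]{Generic single-point blow-up \\ for the porous medium equation with reaction \\ on manifolds of bounded geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

{\scriptsize
\noindent{\bf Abstract}. We study how solutions of $u_t=\Delta(u^m)+u^p$, with $p>m>1$, blow up on complete manifolds of bounded geometry, without any symmetry or monotonicity assumption. We suppose that $p/m$ lies below the Joseph-Lundgren exponent, which is no restriction in dimension at most ten. For almost every multiple of any bounded nonnegative datum, the solution is either global and bounded or blows up at the self-similar rate $(T-t)^{-1/(p-1)}$. For almost every positive datum, in the sense of random perturbations, blow-up can moreover occur at only one point. Both results appear to be new even in the Euclidean space. The proofs use neither a monotonicity formula nor a classification of blow-up profiles.\par}

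\section{Introduction}

The subject of this paper is the formation of singularities in the problem
\begin{equation}\label{eq1}
\begin{cases}
u_t=\Delta(u^m)+u^p & \text{in } M\times(0,T),\\
u=u_0 & \text{in } M\times\{0\}.
\end{cases}
\end{equation}
Here $p>m>1$, the datum $u_0$ is nonnegative and bounded, and $M$ is a complete Riemannian manifold of dimension $N\ge2$ with bounded sectional curvatures and positive injectivity radius. This setting includes $\R^N$, the hyperbolic space, closed manifolds, and all Cartan-Hadamard manifolds whose Ricci curvature is bounded below.

On Cartan-Hadamard manifolds, Grillo, Muratori and Punzo \cite{GMP} identified $p=m$ as the critical exponent. Under suitable curvature bounds they showed that, for $p>m$, small data give global solutions and large data blow up in finite time. The global existence theory was later extended in \cite{GMeP1,GMeP2}, in particular to the whole range $1<p<m$. Blow-up is obtained in \cite{GMP} by comparison with subsolutions which become infinite everywhere and whose support invades $M$. As is pointed out there, the solution itself may become singular earlier and only locally. Two questions thus remain: \emph{how fast}, and \emph{where}, does it blow up?

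A solution with maximal existence time $T<\infty$ is said to be of \emph{type I} if
\begin{equation}\label{typeI}
\|u(t)\|_\infty\le K\,(T-t)^{-\frac1{p-1}}\qquad\text{for all } t\in(0,T)
\end{equation}
for some $K$; the opposite inequality always holds, with another constant. A point $x$ is a \emph{blow-up point} if $u$ is unbounded in $B\times(0,T)$ for every neighbourhood $B$ of $x$. For $p>m$ the expected behaviour is type I blow-up at a single point, the so-called LS regime of \cite[Chapter IV]{SGKM}; see also \cite{GV}. Let us recall what is known.

\smallskip
\noindent{\bf The case $M=\R^N$, $m>1$.}
\begin{itemize}
\item Single-point blow-up is known for classes of one-dimensional or radially decreasing solutions \cite{SGKM,MS}. For $p=m$ the blow-up set is instead a union of balls \cite{CPE}. See \cite{FIS} for weighted sources.
\item The rate \eqref{typeI} was proved in \cite{AS} for radial solutions when $p/m$ is Sobolev subcritical, and for nonradial ones in part of that range; see also \cite{Te}.
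\end{itemize}

\noindent{\bf The semilinear case $m=1$.}
\begin{itemize}
\item For Sobolev subcritical $p$ the rate \eqref{typeI} holds \cite{GK1,Q}; a corresponding Liouville theorem on manifolds is in \cite{WZ}. The rate can fail for every supercritical $p$ \cite{QS}.
\item Generic single-point blow-up was established in one dimension in \cite{HV}, and generic type I behaviour of radial supercritical solutions in \cite{MM}.
\end{itemize}

The semilinear theory relies largely on the Giga-Kohn monotonicity formula and on expansions around spatially constant solutions. For $m>1$ no such formula is known outside the radial setting, and the relevant self-similar profiles are neither constant nor classified. We take a different route, which works whenever $p/m$ is smaller than the Joseph-Lundgren exponent. In particular it covers \emph{all} $p>m$ if $N\le10$.

\smallskip
\noindent{\bf The results of this paper.}
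\begin{itemize}
\item (Theorem \ref{gap}) If a datum is multiplied by $e^{-\sigma}$, the new solution stays below $C\sigma^{-1/(p-1)}$ during the whole life of the original one.
\item (Theorem \ref{rate}) For every $u_0$ and almost every $\lambda>0$, the solution starting from $\lambda u_0$ is either global and bounded or of type I. If it is of type I and $u_0$ has compact support, its support stays bounded up to the blow-up time.
\item (Theorem \ref{point}) For almost every positive datum, the solution is either global and bounded or blows up at \emph{exactly one point}, at the type I rate.
\end{itemize}

For $m=1$ the first statement follows from the concave truncations of \cite{BCMR}, which do not produce supersolutions when $m>1$. We show instead that the derivative of the solution with respect to the amplitude of the datum is at least $c\,u^p$ near large maxima. Otherwise a rescaling would lead to a stable solution of the Lane-Emden equation, which is excluded by a theorem of Farina \cite{Fa}. The second statement then follows because the blow-up time is monotone in $\lambda$, hence differentiable almost everywhere. Ordered families are used in a similar spirit in \cite{MM,FRS,CCMS}.

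For the third statement we prove that distinct blow-up points hardly communicate at late times. By backward uniqueness, the datum can be perturbed so as to raise the solution near one of them and to lower it near the other. Both signs of such a perturbation shorten the life of the solution. The blow-up time therefore has a corner, and corners are negligible.

Section 2 fixes the assumptions and collects standard facts. The main results are stated in Section 3. Section 4 contains the estimates for the linearized equation and two localization lemmas, from which the main results are deduced in Section 5.

\section{Preliminaries}

\subsection{Main assumptions and consequences}
We always suppose that
\begin{equation}\label{H1}
\begin{gathered}
M \text{ is complete, connected, without boundary, of dimension } N\ge2,\\
\text{with bounded sectional curvatures and positive injectivity radius,}
\end{gathered}
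\end{equation}
\begin{equation}\label{H2}
1<m<p<m\,p_{JL},\qquad p_{JL}:=\begin{cases}\infty & \text{if } N\le10,\\ 1+\dfrac{4}{N-4-2\sqrt{N-1}} & \text{if } N\ge11.\end{cases}
\end{equation}
We set
\[
q:=\frac pm,\qquad \gamma:=\frac1{p-1},\qquad \beta:=\frac{p-m}{2(p-1)},\qquad\text{so that}\quad 2\beta+(m-1)\gamma=1 .
\]
All constants may depend on $M,m,p$. Integrals in space are taken with respect to the Riemannian measure, and $d_x:=d(\cdot,x)$. We write $C_0(M)$ for the continuous functions vanishing at infinity, that is, for $C(M)$ if $M$ is compact.

By \eqref{H1} there is $r_0\in(0,1)$ with the following properties, uniformly in $x$. Balls $B_r(x)$ with $r\le r_0$ have volume comparable to $r^N$. In $B_{r_0}(x)\setminus\{x\}$ the function $d_x$ is smooth and $|\nabla^2d_x|\le C/d_x$. The ball $B_{r_0}(x)$ carries harmonic coordinates in which $g_{ij}(x)=\delta_{ij}$ and the metric is uniformly elliptic and bounded in $C^{1,1/2}$, see \cite{An}.

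A partition of unity provides, for each $o\in M$, a smooth function $\varrho_o$ such that
\[
|\varrho_o-d_o|+|\nabla\varrho_o|+|\nabla^2\varrho_o|\le C .
\]
Volumes grow at most exponentially, so we can fix $\Lambda_0$ with $\sup_o\int_Me^{-\Lambda_0\varrho_o/2}<\infty$. We write $\varrho:=\varrho_o$ for one fixed point $o$.

\subsection{Local existence and comparison}
Problem \eqref{eq1} has a nonnegative weak solution $u$ on a maximal interval $[0,T(u_0))$, bounded on compact subintervals; see \cite[Section 2.4]{GMP} and \cite{Va}. Comparison with $y'=y^p$ gives
\begin{equation}\label{ode}
\|u(t)\|_\infty\le\left(\|u_0\|_\infty^{1-p}-(p-1)t\right)^{-\gamma}
\end{equation}
as long as the bracket is positive.

If $w$ is a bounded subsolution and $v$ a bounded supersolution, then
\[
\partial_t(w-v)_+\le\Delta(w^m-v^m)_++(w^p-v^p)_+
\]
in the sense of distributions \cite{O,Va}. Hence, if $\omega>0$ is integrable, $|\nabla\omega|\le C\omega$ and $|\Delta\omega|\le\Gamma\omega$, we have
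\begin{equation}\label{L1}
\frac d{dt}\int_M(w-v)_+\,\omega\le\left(m\Gamma\|w(t)\|_\infty^{m-1}+p\|w(t)\|_\infty^{p-1}\right)\int_M(w-v)_+\,\omega .
\end{equation}
Only the size of $w$ appears on the right. The choice $\omega=e^{-\Lambda_0\varrho}$ yields uniqueness and the comparison principle.

We denote by $u_{[s]}$ the solution with datum $e^su_0$. For $s\ge0$ the function $e^su(x,e^{(m-1)s}t)$ is a subsolution, because $p>m$. Therefore, as in \cite{BC},
\begin{equation}\label{scal}
u_{[s]}(x,t)\ge e^s\,u\big(x,e^{(m-1)s}t\big)\qquad\text{for } s\ge0,\ t<T(e^su_0),
\end{equation}
and in particular $e^{(m-1)s}\,T(e^su_0)\le T(u_0)$.

\subsection{Regularity}
Bounded solutions are H\"older continuous for $t>0$, see \cite{DF} and \cite[Chapter 5]{DGV}. After scaling, the estimate reads as follows. If $\ell\le\min\{r_0,A^{-(p-m)/2}\}$ and $u\le A$ is a solution in $B_\ell(x)\times(t-\ell^2A^{1-m},t]$, then in this cylinder
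\begin{equation}\label{holder}
|u(x',t')-u(x,t)|\le CA\left(\frac{d(x,x')+\sqrt{A^{m-1}(t-t')}}{\ell}\right)^{\alpha},
\end{equation}
for some $\alpha\in(0,1)$. Solutions are smooth where they are positive. We shall use the Schauder estimates, the Krylov-Safonov theory and the local maximum principle for uniformly parabolic equations \cite[Chapters IV and VII]{Li}.

Combining \eqref{ode}, \eqref{holder} and \eqref{L1} with the weights $e^{-\Lambda_0\varrho_o}$, $o\in M$, gives continuous dependence. Namely, if $v_0\to u_0$ in $L^\infty(M)$ and $0<t'<t<T(u_0)$, then the corresponding solutions $v$ eventually exist on $[0,t]$, are uniformly bounded there, and converge to $u$ uniformly in $M\times[t',t]$. In particular $T$ is lower semicontinuous on $L^\infty(M)$. The same estimates show that $u(t)\in C_0(M)$ if $u_0\in C_0(M)$.

The linearization at a solution $u$ is
\begin{equation}\label{lin}
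\phi_t=\Delta(a\phi)+b\phi,\qquad a:=mu^{m-1},\quad b:=pu^{p-1}.
\end{equation}
Where $u>0$, the function $X=a\phi$ solves $X_t=a\Delta X+(a_t/a+b)X$. Thus nonnegative solutions of \eqref{lin} satisfy the Harnack inequality in regions where $u$ lies between two positive constants. We also need to know that certain constants degenerate only polynomially.

\begin{lem}\label{poly}
There is $\kappa>0$ with the following property. Let $E\ge2/r_0$, and let $v,w$ be solutions of the equation in $Q:=B_{1/E}(x)\times(t-1/E,t]$ with values in $[1/E,E]$. Then:
\begin{enumerate}[(i)]
\item $|v_t|+|\nabla v|+|\nabla^2v|\le E^\kappa$ at $(x,t)$;
\item if $\Psi_t+mv^{m-1}\Delta\Psi+pv^{p-1}\Psi=0$ in $Q$, then $|\Psi_t|+|\nabla\Psi|+|\nabla^2\Psi|\le E^\kappa\sup_Q|\Psi|$ at $(x,t-\frac1{2E})$;
\item $(w-v)_+(x,t)\le E^\kappa\iint_Q(w-v)_+$.
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{holder}, the H\"older norms of $v$ and $w$ in a slightly smaller cylinder are bounded by a power of $E$. On cylinders whose size is a suitable negative power of $E$, each of them is therefore within a factor two of a constant. After a linear change of the variables, the equation $(v^m)_t=mv^{m-1}(\Delta v^m+v^p)$ and the one in (ii) become uniformly parabolic there, with coefficients bounded in $C^\alpha$. Schauder estimates give (i) and (ii).

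For (iii), write $X:=w^m-v^m=\tilde a\,(w-v)$ and $w^p-v^p=\tilde b\,(w-v)$, so that
\[
X_t=\tilde a\,\Delta X+(\tilde a_t/\tilde a+\tilde b)X .
\]
By (i), the functions $\tilde a$, $1/\tilde a$, $\tilde b$ and the first derivatives of $\tilde a$ are bounded by a power of $E$. Hence the same rescaling applies, and we conclude by the local maximum principle with exponent one.
\end{proof}

\section{Statements of the main results}

Our first result is an a priori bound. Neither the existence time of the larger solution nor the way in which it blows up enters the estimate.

\begin{thm}\label{gap}
Assume \eqref{H1} and \eqref{H2}. For every $L>0$ there is $C=C(M,m,p,L)$ with the following property. If $0\le u_0\le L$, $\sigma\in(0,1]$ and $0\le v_0\le e^{-\sigma}u_0$, then the solution $v$ with datum $v_0$ satisfies
\[
\|v(t)\|_\infty\le C\sigma^{-\frac1{p-1}}\qquad\text{for all } 0<t<T(u_0)\le\infty .
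\]
\end{thm}

The second one describes the solutions issuing from the multiples of an arbitrary datum.

\begin{thm}\label{rate}
Assume \eqref{H1} and \eqref{H2}, and let $u_0\in L^\infty(M)$ be nonnegative and nontrivial. There is $\lambda^*\in[0,\infty)$ such that the solution $u$ with datum $\lambda u_0$ behaves as follows:
\begin{enumerate}[(i)]
\item if $0<\lambda<\lambda^*$, it is global and bounded;
\item if $\lambda>\lambda^*$, it blows up in a finite time $T$;
\item for almost every $\lambda>\lambda^*$ it is of type I. For such $\lambda$, if $u_0$ has compact support, then the supports of $u(t)$, $t<T$, lie in a fixed compact set.
\end{enumerate}
\end{thm}

We turn to the blow-up set. Let $\mathcal X$ be the class of positive functions $u_0\in C^2(M)\cap C_0(M)$ such that $\nabla\log u_0$ and $\nabla^2\log u_0$ are bounded. It contains $e^{-\varrho}$ and is dense among the nonnegative elements of $C_0(M)$. Fix a constant $h_0>0$ and functions $h_1,h_2,\ldots\in C_c^\infty(M)$ which span a dense subspace of $C_0(M)$ and satisfy $\sum_j\|h_j\|_{C^2}<\infty$. This sum may be as small as we wish.

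\begin{thm}\label{point}
Assume \eqref{H1} and \eqref{H2}, and let $u_0\in\mathcal X$. Let $\xi_0,\xi_1,\ldots$ be independent and uniformly distributed in $[-1,1]$. Then, with probability one, the solution $u$ with datum
\[
u_{0,\xi}:=u_0\exp\Big(\sum_{j\ge0}\xi_jh_j\Big)
\]
either is global and bounded, or is of type I and has exactly one blow-up point $x_*$. In the latter case, for every $R>0$, $u$ is bounded in $(M\setminus B_R(x_*))\times(0,T)$ and
\[
\sup_{B_R(x_*)}u(t)\asymp(T-t)^{-\frac1{p-1}}\qquad\text{as } t\to T^- .
\]
\end{thm}

\begin{oss}\rm
Let $u_0\in C_c(M)$ be a datum that blows up, and let $\eps>0$. The class $\mathcal X$ contains a function between $u_0+\frac\eps4e^{-\varrho}$ and $u_0+\frac\eps2e^{-\varrho}$. Applying Theorem \ref{point} to it with small $h_j$, we find data $v_0$ with $u_0\le v_0\le u_0+\eps e^{-\varrho}$ that blow up at a single point and at the type I rate. Exceptional data do exist: on a closed manifold, constants blow up everywhere.
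\end{oss}

\begin{oss}\rm
The upper bound on $p$ is used only at the end of the proof of Proposition \ref{high}. The positivity of the data in Theorem \ref{point} is essential for our proof of backward uniqueness. We do not know whether single-point blow-up is generic for $p\ge m\,p_{JL}$, or among data with a prescribed compact support, and we do not identify the blow-up profile.
\end{oss}

\section{The linearized equation and two localization lemmas}

\subsection{The derivative with respect to the amplitude}
Let $\mathcal P$ be the open subset of $M\times(0,T(u_0))$ where $u>0$.

\begin{lem}\label{var}
Every sequence $s_n\downarrow0$ has a subsequence along which $(u_{[s_n]}-u)/s_n$ converges, locally uniformly in $\mathcal P$, to a classical solution $Z$ of \eqref{lin} such that
\begin{equation}\label{Zut}
Z\ge0,\qquad Z\ge(m-1)\,t\,u_t .
\end{equation}
\end{lem}
\begin{proof}
The quotients are nonnegative and, by \eqref{L1}, bounded in $L^1_{\rm loc}$. Since $u_{[s]}\to u$ locally uniformly, Lemma \ref{poly}(iii) shows that they are locally bounded in $\mathcal P$, and Schauder estimates give compactness. The second inequality follows by differentiating \eqref{scal} at $s=0$.
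\end{proof}

The next proposition is the key to the blow-up rate. We shall use the following result \cite[Theorem 1]{Fa}: \emph{if $1<q<p_{JL}$ and $W\in C^2(\R^N)$ is a positive solution of $-\Delta W=W^q$, then $\int|\nabla\varphi|^2<q\int W^{q-1}\varphi^2$ for some $\varphi\in C^1_c(\R^N)$.}

\begin{pro}\label{high}
For every $L>0$ there are $A_0,c_0>0$ with the following property. Let $u_0\le L$, $\bar t<T(u_0)$ and $A\ge A_0$, and suppose that $u\le A$ in $M\times(0,\bar t\,]$ and $u(x,\bar t)\ge3A/4$. Then every solution $Z$ of \eqref{lin} in $\mathcal P$ satisfying \eqref{Zut} obeys
\[
Z(x,\bar t)\ge c_0A^p .
\]
\end{pro}
\begin{proof}
If the claim fails, there is a sequence of objects $u,Z,x,\bar t,A$ as in the statement along which
\[
A\to\infty,\qquad A^{-p}Z(x,\bar t)\to0 .
\]
We omit the index of the sequence.

\emph{Step 1: discretization in time.} By \eqref{ode}, $u\le2^\gamma L$ up to the time $t_*:=\gamma L^{1-p}/2$. We may suppose that $2^\gamma L<A/4$. Dividing $u$ by $A$, and measuring lengths in units of $A^{-(p-m)/2}$ and times in units of $A^{1-p}$, leaves the equation unchanged. By \eqref{holder} and the Harnack inequality there are then $\delta\in(0,1)$ and $C_H\ge1$, independent of the sequence, with the following property. If $\vartheta:=\delta A^{1-p}$, $t'\le\bar t$ and $u(x,t')\ge A/2$, then
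\begin{equation}\label{step}
\begin{aligned}
|u(x,t)-u(x,t')|&\le A/8 &&\text{for } t\in[t'-2\vartheta,t'],\\
Z(x,t)&\le C_HZ(x,t') &&\text{for } t\in[t'-2\vartheta,t'-\vartheta].
\end{aligned}
\end{equation}
In particular all these times exceed $t_*$. Set
\[
t_j:=\bar t-j\vartheta,\qquad l_j:=\frac{u(x,t_j)}A-\frac12,\qquad z_j:=A^{-p}\max_{[t_{j+1},t_j]}Z(x,\cdot).
\]
By \eqref{step}, $l_1\ge1/8$ and $z_1\to0$. By \eqref{step} and \eqref{Zut}, whenever $l_j>0$ we have
\begin{equation}\label{rec}
z_{j+1}\le C_Hz_j,\qquad l_j-l_{j+1}\le C_1z_j,\qquad C_1:=\frac{\delta}{(m-1)t_*}.
\end{equation}

\emph{Step 2: choice of a time.} Among the finitely many $j\ge1$ with $t_j>0$ and $l_j>0$, choose one that minimizes $z_j/l_j$, and call $\theta$ the minimum. Then $\theta\le8z_1\to0$. Induction in \eqref{rec} gives
\[
z_{j+i}\le C_H^i\,\theta\,l_j,\qquad l_{j+i}\ge l_j/2\qquad\text{for } 0\le i\le n,
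\]
provided that $C_1\theta\sum_{i<n}C_H^i\le1/2$. This cannot hold for every $n$, so $\theta>0$. We can however take $n\to\infty$ along the sequence. By the minimality of $\theta$,
\begin{equation}\label{nodecay}
z_{j+i}\ge\theta\,l_{j+i}\ge z_j/2\qquad\text{for } 0\le i\le n .
\end{equation}

\emph{Step 3: the limit.} In harmonic coordinates centred at $x$, consider the functions
\[
(y,s)\mapsto A^{-1}u\big(A^{-\frac{p-m}2}y,\,t_j+A^{1-p}s\big),\qquad
(y,s)\mapsto \frac{Z\big(A^{-\frac{p-m}2}y,\,t_j+A^{1-p}s\big)}{A^pz_j}.
\]
The rescaled metrics converge to the Euclidean one. By \eqref{holder}, along a subsequence the first functions converge locally uniformly to a solution $U$ of the equation in $\R^N\times(-\infty,0]$. It satisfies $0\le U\le1$ and $U(0,s)\ge3/8$ for all $s\le0$.

By uniform continuity, $U\ge1/4$ in $B\times(-\infty,0]$ for some ball $B$. So $U$ lies above a fixed Barenblatt solution of the porous medium equation, started at any negative time. As Barenblatt solutions eventually reach every point, $U$ is bounded away from zero in $\mathcal K\times(-\infty,0]$ for every compact set $\mathcal K$. In particular the convergence holds together with the derivatives that appear in the equation.

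The second functions are at most $1$ at $(0,0)$. By the Harnack inequality they are locally bounded in $\R^N\times(-\infty,0)$, and a subsequence converges there to a solution $\tilde Z\ge0$ of the linearization at $U$. By \eqref{nodecay},
\begin{equation}\label{limsup}
\limsup_{s\to-\infty}\tilde Z(0,s)\ge1/2 .
\end{equation}
By \eqref{Zut}, the time derivative of the first function is at most $z_j/((m-1)t_*)$ times the second function. Since $z_j\le\theta\to0$, we obtain $U_s\le0$. Hence, as $s\to-\infty$, $U^m$ converges locally uniformly to a positive solution $W$ of $-\Delta W=W^q$ in $\R^N$.

\emph{Step 4: instability.} By Farina's theorem, in a large ball $B'$ centred at the origin the operator $-\Delta-qW^{q-1}$ has a first Dirichlet eigenvalue $-2\mu<0$, with eigenfunction $\psi>0$. Let $I(s):=\int_{B'}\tilde Z\psi$. With $a=mU^{m-1}$ we have $pU^{p-1}=a\,qU^{p-m}$, and the boundary term in Green's formula is nonnegative. So for all sufficiently negative $s$
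\[
I'\ge\int_{B'}a\tilde Z\left(\Delta\psi+qU^{p-m}\psi\right)
=\int_{B'}a\tilde Z\psi\left(2\mu+qU^{p-m}-qW^{q-1}\right)\ge cI ,
\]
with $c>0$. Thus $I(s)\to0$ as $s\to-\infty$. The Harnack inequality gives $\tilde Z(0,s-1)\le CI(s)$, uniformly in $s\le-1$. This contradicts \eqref{limsup}.
\end{proof}

\subsection{Positive data and backward uniqueness}

\begin{lem}\label{pos}
Let $u_0\in\mathcal X$ and $T:=T(u_0)<\infty$. There are $C_0,c>0$ such that:
\begin{enumerate}[(i)]
\item $u_{[s]}(t)\ge e^{s-C_0t}u_0$ for $|s|\le1$ and $t<T(e^su_0)$;
\item $u_{[s]}(t)\ge e^{c(s-s')}u_{[s']}(t)$ for $0\le s'\le s\le1$ and $t<T(e^su_0)$;
\item for every $t_0<T$ there is $C$ such that $u_t\ge-Cu$ in $M\times(0,t_0]$.
\end{enumerate}
\end{lem}
\begin{proof}
By the definition of $\mathcal X$, $\Delta(e^su_0)^m\ge-C_0e^su_0$ for $|s|\le1$. So $e^{s-C_0t}u_0$ is a subsolution, which proves (i).

Let $0\le\sigma\le s$ and $\delta:=(e^{(m-1)\sigma}-1)t\le C\sigma$. By \eqref{scal}, (i) and comparison,
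\[
u_{[s]}(t)\ge e^\sigma u_{[s-\sigma]}(t+\delta)\ge e^\sigma u_{[s-\sigma-C_0\delta]}(t).
\]
The choice $\sigma=(s-s')/(1+C_0C)$ gives (ii).

For (iii), let $\Gamma:=(p-m)\sup_{M\times[0,t_0]}u^{p-1}$. For small $\delta>0$ set
\[
\mu(t):=\exp\big(-C_0\delta e^{\Gamma t}\big),\qquad \vartheta(t):=\int_0^t\mu^{m-1}\le t .
\]
The function $\underline u:=\mu(t)\,u(x,\vartheta(t))$ satisfies
\[
\underline u_t-\Delta\underline u^m-\underline u^p=u\left(\mu'+(\mu^m-\mu^p)u^{p-1}\right)\le0,
\]
because $\mu^m-\mu^p\le(p-m)\mu\log(1/\mu)$ and $\mu'=-\Gamma\mu\log(1/\mu)$. By (i), $\underline u(0)\le u(\delta)$. Hence $u(t+\delta)\ge\mu(t)\,u(\vartheta(t))$. Differentiating at $\delta=0$, we find $(1+g(t))\,u_t\ge-C_0e^{\Gamma t}u$ for some $g\ge0$.
\end{proof}

We now show that, to first order, any perturbation at a late time can be produced approximately by a perturbation of the datum. The proof uses the Dirichlet quotient, as in \cite{BT}. The one-sided bound in Lemma \ref{pos}(iii) is what allows us to handle the degeneracy at infinity.

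\begin{pro}\label{dense}
Let $u_0\in\mathcal X$ and $T:=T(u_0)<\infty$. There is $\Lambda>\Lambda_0$ such that, with
\[
\chi:=e^{-\Lambda\varrho},\qquad \|f\|_\chi:=\int_M|f|\chi ,
\]
the following holds for every $t_0\in(0,T)$. For $h$ bounded and continuous, let $v^\eps$ be the solution with datum $u_0e^{\eps h}$. Then the limit
\[
\phi_h:=\lim_{\eps\to0}\frac{v^\eps(t_0)-u(t_0)}\eps
\]
exists in $L^1(M,\chi)$ and is linear in $h$. Moreover, the functions $\phi_{h_j}$, $j\ge1$, span a dense subspace of $L^1(M,\chi)$.
\end{pro}
\begin{proof}
\emph{Step 1: the adjoint equation.} Given $f\in L^\infty(M)$, the problem
\[
\Psi_t+a\Delta\Psi+b\Psi=0\quad\text{in } M\times(0,t_0),\qquad \Psi(t_0)=f\chi,
\]
has a solution with $|\Psi|\le C\chi$, the final datum being attained in the weak$^*$ sense. It is obtained by exhaustion, with multiples of $e^{C(t_0-t)}\chi$ as barriers. It is smooth for $0<t<t_0$, and continuous up to $t=0$ by the Krylov-Safonov estimate.

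By Lemma \ref{pos}(i), $u\ge ce^{-C_*\varrho}$ with $C_*:=\|\nabla\log u_0\|_\infty$. So Lemma \ref{poly} gives an exponent $C^*>0$, independent of $t_0$ and $\Lambda$, such that
\[
|(1/a)_t|\le Ce^{C^*\varrho},\qquad |\Psi_t|+|\nabla\Psi|+|\nabla^2\Psi|\le Ce^{C^*\varrho}\chi
\]
on compact subintervals of $(0,t_0)$, and $1/a\le Ce^{C^*\varrho}$ on $[0,t_0]$. We take $\Lambda:=\Lambda_0+2C^*$. This justifies all the integrations by parts below.

\emph{Step 2: duality.} By \eqref{L1}, the quotients $(v^\eps-u)/\eps$ are bounded in $L^1(M,e^{-\Lambda_0\varrho})$, uniformly for $t\le t_0$. As in Lemma \ref{var}, subsequences converge locally uniformly for $t>0$ to solutions $\phi$ of \eqref{lin}. Since $\Lambda>\Lambda_0$, the convergence at time $t_0$ holds in $L^1(M,\chi)$. The weak form of the equation shows that $\phi(t)\to u_0h$ as $t\to0$, locally in the sense of measures. The integral $\int_M\phi\Psi$ is constant in time, whence
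\begin{equation}\label{dual}
\int_M\phi(t_0)\,f\chi=\int_Mu_0\,h\,\Psi(0).
\end{equation}
Since $f$ is arbitrary, $\phi(t_0)$ does not depend on the subsequence and is linear in $h$.

\emph{Step 3: density.} Suppose that $\int_M\phi_{h_j}f\chi=0$ for all $j\ge1$. Then $\Psi(0)=0$ by \eqref{dual}, and we must prove that $f=0$. Let
\[
\langle g_1,g_2\rangle:=\int_M\frac{g_1g_2}a,\qquad \mathcal A:=-a\Delta,\qquad H:=\langle\Psi,\Psi\rangle,\qquad D:=\langle\mathcal A\Psi,\Psi\rangle=\int_M|\nabla\Psi|^2,
\]
and denote by a prime the derivative with respect to $-t$. Lemma \ref{pos}(iii) gives $(1/a)'=a_t/a^2\ge-C/a$ on $(0,t_0]$. Since $\Psi'=-\mathcal A\Psi+b\Psi$, we have
\[
H'\ge-2D+2\langle b\Psi,\Psi\rangle-CH,\qquad D'=-2\langle\mathcal A\Psi,\mathcal A\Psi\rangle+2\langle\mathcal A\Psi,b\Psi\rangle .
\]
Where $H>0$, set $\mathcal N:=D/H$ and $Y:=\mathcal A\Psi-\mathcal N\Psi$. As $b$ is bounded,
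\[
H\mathcal N'=D'-\mathcal NH'\le-2\langle Y,Y\rangle+2\langle Y,b\Psi\rangle+C\mathcal NH\le C(1+\mathcal N)H .
\]
Moreover $(\log H)'\ge-2\mathcal N-C$. If $H(t')>0$ for some $t'\in(0,t_0)$, it follows that $\mathcal N$ is bounded and $H$ is bounded away from zero on $(0,t']$. But $H(t)\to0$ as $t\to0$, by dominated convergence. Hence $\Psi\equiv0$ and $f=0$.
\end{proof}

\subsection{Localization under a type I bound}
The first lemma is a counterpart of the nondegeneracy theorem of \cite{GK2}.

\begin{lem}\label{nondeg}
Let $u$ satisfy \eqref{typeI}, let $R\in(0,r_0)$ and $c_*:=(4(p-1))^{-\gamma}$. There is $\tau_R>0$ such that, for all $x\in M$ and $\tau\in(0,\tau_R]$,
\[
u(T-\tau)\le c_*\tau^{-\gamma}\ \text{ in } B_R(x)\quad\Longrightarrow\quad u\le C\tau^{-\gamma}\ \text{ in } B_{R/2}(x)\times[T-\tau,T).
\]
\end{lem}
\begin{proof}
Write $\vartheta:=T-t\le\tau$. Where it is positive, $W:=u^m$ solves $W_t=a\Delta W+F(W)$ with $F(W):=mW^{(m+p-1)/m}$. By \eqref{typeI}, $a\le C\vartheta^{2\beta-1}$ and $F'(W)\le C_2/\vartheta$. Set
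\[
Y:=\big(2(p-1)(\vartheta+\tau)\big)^{-m\gamma},\qquad \Theta:=e^G,\qquad G:=\Big(d_x^2-\frac{R^2}4\Big)\vartheta^{-\beta}-\vartheta^{-\beta/2}.
\]
Then $Y_t=2F(Y)$, and $F(Y)\ge2$ if $\tau_R$ is small. In $B_R(x)$ we have $|\Delta\Theta|\le C\vartheta^{-2\beta}\Theta$ and $G_t=\beta\vartheta^{-1}(G+\frac12\vartheta^{-\beta/2})$. Hence
\[
\Theta_t-a\Delta\Theta-\frac{C_2}\vartheta\,\Theta\ge\frac{e^G}\vartheta\Big(\beta G+\frac\beta2\vartheta^{-\beta/2}-C\Big)\ge-1
\]
if $\tau_R$ is small. Indeed, the bracket is positive where $G\ge-\frac14\vartheta^{-\beta/2}$, and elsewhere $e^G(|G|+1)$ is smaller than any power of $\vartheta$.

We have $W<Y+\Theta$ at $t=T-\tau$ by assumption, and on $\partial B_R(x)$ by \eqref{typeI}. At a first contact point $W$ is positive, hence smooth, and
\[
0\le(W-Y-\Theta)_t\le a\Delta\Theta+\frac{C_2}\vartheta\,\Theta-F(Y)-\Theta_t\le1-F(Y)<0,
\]
which is impossible. Thus $W<Y+\Theta$ for all $t\in[T-\tau,T)$. In $B_{R/2}(x)$ we have $\Theta\le1$.
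\end{proof}

The second lemma says that, near the blow-up time, an ordering which holds in a ball is almost preserved in a slightly smaller one. It relies on exponential weights, in the manner of \cite{D}. We let $\chi=e^{-\Lambda\varrho}$ with $\Lambda\ge\Lambda_0$.

\begin{lem}\label{causal}
Given $K>0$, $\Lambda$ and $R\in(0,r_0/4)$, there is $\nu>0$ with the following property. Let $v,w$ be bounded solutions on $[t',t'']$, let $S>t''$ and $\tau:=S-t'\le1$, and suppose that $\|w(t)\|_\infty\le K(S-t)^{-\gamma}$ on $[t',t'']$. Set $e:=(w-v)_+$. Then, for $t\in[t',t'']$,
\begin{equation}\label{c1}
\|e(t)\|_\chi\le\Big(\frac\tau{S-t}\Big)^\nu\|e(t')\|_\chi .
\end{equation}
Moreover, if $x\in M$, $r\ge R$ and $r':=r+\tau^{\beta/2}\le4R$, then
\begin{equation}\label{c2}
\int_{B_r(x)}e(t)\chi\le\Big(\frac\tau{S-t}\Big)^\nu\Big(\int_{B_{r'}(x)}e(t')\chi+\exp\big(-\tau^{-\beta/2}\big)\|e(t')\|_\chi\Big).
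\end{equation}
\end{lem}
\begin{proof}
Take $\zeta:M\to[0,1]$ equal to $0$ in $B_r(x)$ and to $1$ outside $B_{r'}(x)$, with $|\nabla\zeta|^2+|\Delta\zeta|\le C\tau^{-\beta}$. Both weights $\omega=\chi$ and $\omega=\chi\exp(-\tau^{-\beta/2}\zeta)$ satisfy
\[
|\Delta\omega|\le C\tau^{-2\beta}\omega\le C(S-t)^{-2\beta}\omega .
\]
Since $2\beta+(m-1)\gamma=1$, the coefficient in \eqref{L1} is at most $\nu/(S-t)$. Integration in time gives the two inequalities.
\end{proof}

\section{Proofs of the main results}

\subsection{The blow-up rate}

\begin{proof}[Proof of Theorem \ref{gap}]
Fix $t<T(u_0)$. For $s\le0$ let $\mathcal M(s)$ be the supremum of $u_{[s]}$ over $M\times(0,t]$. This function is finite and nondecreasing. With $A_0,c_0$ as in Proposition \ref{high}, we claim that
\begin{equation}\label{double}
\mathcal M(s)\ge A_0,\quad s':=s+c_0^{-1}\mathcal M(s)^{1-p}\le0\quad\Longrightarrow\quad\mathcal M(s')>\tfrac54\mathcal M(s).
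\end{equation}
Suppose on the contrary that $\mathcal M(s')\le A:=\frac54\mathcal M(s)$. Choose $(x,\bar t)$ with $\bar t\le t$ and $u_{[s]}(x,\bar t)\ge3A/4$. The function $f(\cdot):=u_{[\cdot]}(x,\bar t)$ is nondecreasing on $[s,s']$, with values in $[3A/4,A]$. By Lemma \ref{var} and Proposition \ref{high}, $f'\ge c_0A^p$ at every point of $(s,s')$ where $f$ is differentiable. So $f(s')-f(s)\ge c_0A^p(s'-s)\ge A$, which is absurd. This proves \eqref{double}.

If $\mathcal M(-\sigma)\ge A_0$, we apply \eqref{double} repeatedly, starting from $s=-\sigma$. As $\mathcal M(0)<\infty$, after finitely many steps the condition $s'\le0$ must fail. Therefore
\[
\sigma\le c_0^{-1}\mathcal M(-\sigma)^{1-p}\sum_{i\ge0}(4/5)^{i(p-1)} .
\]
In every case $\mathcal M(-\sigma)\le\max\{A_0,C\sigma^{-\gamma}\}$, and $v\le u_{[-\sigma]}$ by comparison.
\end{proof}

\begin{den}
A datum $u_0$ is \emph{regular} if $T(u_0)<\infty$ and
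\[
\limsup_{s\downarrow0}\frac{T(u_0)-T(e^su_0)}s<\infty .
\]
\end{den}

\begin{lem}\label{reg}
Let $u_0$ be regular and $T:=T(u_0)$. There are $K,c_1>0$ and $\tau_*\in(0,\min\{1,T/2\})$ such that, if $0<T-t\le\tau_*$ and $s\le c_1(T-t)$, then $T(e^su_0)>t$ and
\begin{equation}\label{unif}
\|u_{[s]}(t)\|_\infty\le K(T-t)^{-\gamma}.
\end{equation}
In particular, $u$ is of type I.
\end{lem}
\begin{proof}
For some $K_0>0$ we have $T(e^su_0)\ge T-K_0s$ for all small $s>0$. Let $c_1:=1/(4K_0)$ and $\sigma:=c_1(T-t)$. Then $T(e^{2\sigma}u_0)>t$ if $\tau_*$ is small, and it suffices to apply Theorem \ref{gap} to the pair of data $e^{2\sigma}u_0$ and $e^su_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rate}]
Let $\lambda^*:=\sup\{\lambda\ge0:T(\lambda u_0)=\infty\}$. It is finite by Kaplan's argument \cite{K}. Indeed, let $\psi$ be the first Dirichlet eigenfunction of a small ball in which $u_0\not\equiv0$, normalized by $\int\psi=1$. Since $p>m$, the function $y:=\int u\psi$ satisfies $y'\ge\frac12y^p-C$, and so it blows up if $\lambda$ is large.

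Now (ii) holds by definition and (i) follows from Theorem \ref{gap}. The function $\lambda\mapsto T(\lambda u_0)$ is finite and monotone on $(\lambda^*,\infty)$, hence differentiable almost everywhere. So $\lambda u_0$ is regular for almost every $\lambda>\lambda^*$, and Lemma \ref{reg} gives \eqref{typeI}.

It remains to control the support. Suppose that $u\le A$ in $M\times[t',t'+\vartheta]$, with $A^{p-1}\vartheta\le K'$. For a suitable $C$, consider the solution of
\[
g'=Cg^2+(m-1)A^{p-1}g,\qquad g(t')=c/\vartheta .
\]
It exists on the whole interval if $c=c(K')$ is small, and $\bar u:=(g\,d_x^2)^{1/(m-1)}$ satisfies $\bar u_t\ge\Delta\bar u^m+A^{p-1}\bar u$ in $B_{r_0}(x)$. If $r:=(A^{m-1}\vartheta/c)^{1/2}<r_0$, then $\bar u\ge A$ on $\partial B_r(x)$. By comparison, if $u(t')=0$ in $B_r(x)$ then $u(x,\cdot)=0$ on $[t',t'+\vartheta]$. Thus the support advances by at most $r$ during this interval.

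For large $k$, \eqref{typeI} gives $r\le C2^{-k\beta}$ on $[T-2^{-k},T-2^{-k-1}]$, and these numbers are summable. The earlier times are covered by finitely many short intervals.
\end{proof}

\subsection{The blow-up set}
Let $\mathcal H$ be the countable set of finite linear combinations of $h_1,h_2,\ldots$ with rational coefficients.

\begin{pro}[Two blow-up points produce a corner]\label{corner}
Let $u_0\in\mathcal X$ be regular, and suppose that $u$ has two distinct blow-up points $x_+$ and $x_-$. Then there are $h\in\mathcal H$ and $c>0$ such that
\[
T(u_0e^{\eps h})\le T(u_0)-c|\eps|\qquad\text{for all sufficiently small } |\eps| .
\]
\end{pro}
\begin{proof}
Let $T:=T(u_0)$. Take $\chi$ from Proposition \ref{dense}, and $K,c_1,\tau_*$ from Lemma \ref{reg}. Fix $R<\min\{r_0/4,\,d(x_+,x_-)/8\}$, write $B^\pm_r:=B_r(x_\pm)$, and let $\nu$ be given by Lemma \ref{causal}. We shall choose, in this order, a small $\tau_0\le\tau_*$, the function $h$, and a small $\eps$. \emph{The constants $c,C,\nu'$ below do not depend on $\tau_0$, $h$, $\eps$ or $k$.} Set
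\[
\tau_k:=2^{-k}\tau_0,\qquad t_k:=T-\tau_k,\qquad \eta_k:=\exp\big(-\tau_k^{-\beta/2}\big).
\]

\emph{Step 1: choice of $h$.} We use Proposition \ref{dense} at the time $t_0$, and denote by $Z$ the function $\phi_h$ corresponding to $h\equiv1$. Apply \eqref{L1} on $[0,T-\tau_*]$ and \eqref{c1} on $[T-\tau_*,t_0]$ to the pair $u_{[s]},u$, and let $s\downarrow0$. This gives $\|Z\|_\chi\le C\tau_0^{-\nu}$. By density there is $h\in\mathcal H$ with
\begin{equation}\label{choice}
\big\|\phi_h-4Z\big(\mathbf 1_{B^+_{4R}}-\mathbf 1_{B^-_{4R}}\big)\big\|_\chi<\eta_0 .
\end{equation}
Changing the sign of $h$ exchanges the roles of $x_+$ and $x_-$. It is therefore enough to consider $\eps>0$. We shall work near $x_+$ and write $B_r$ for $B_r^+$.

Let $v$ be the solution with datum $u_0e^{\eps(h-1)}$. By Theorem \ref{gap},
\begin{equation}\label{vbound}
\|v(t)\|_\infty\le C\eps^{-\gamma}\qquad\text{for all } t<T(u_0e^{\eps h}).
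\end{equation}
We compare $v$ with the solutions $w_k:=u_{[(2+2^{-k})\eps]}$, which decrease with $k$. At the time $t_0$, the quotient $(w_0-v)/\eps$ converges to $4Z-\phi_h$ as $\eps\to0$. By \eqref{choice}, for small $\eps$,
\begin{equation}\label{start}
\int_{B_{4R}}(w_0-v)_+(t_0)\,\chi\le\eps\eta_0,\qquad \|(w_0-v)_+(t_0)\|_\chi\le C\eps\tau_0^{-\nu}.
\end{equation}

\emph{Step 2: the local ordering persists.} Define $n$ by $\eps^{1/2}\le\tau_n<2\eps^{1/2}$. For small $\eps$ we have $n\ge1$ and $\eps\max\{3,\|h\|_\infty\}\le c_1\tau_n$. So, by Lemma \ref{reg} and comparison, $v$ and all the $w_k$ exist and satisfy the bound \eqref{unif} on $[t_0,t_n]$. By Lemma \ref{pos}(i) they are also at least $c$ in $B_{4R}$. From \eqref{c1} and \eqref{start} we get
\begin{equation}\label{glob}
\|(w_k-v)_+(t_k)\|_\chi\le\|(w_0-v)_+(t_k)\|_\chi\le C\eps\tau_k^{-\nu}\qquad\text{for } 0\le k\le n .
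\end{equation}
Let $\rho_0:=4R$ and $\rho_{k+1}:=\rho_k-2\tau_k^{\beta/2}$. If $\tau_0$ is small, then $\rho_k\ge3R$ for all $k$. We claim that
\begin{equation}\label{order}
v(t_k)\ge w_k(t_k)\quad\text{in } B_{\rho_k},\qquad 1\le k\le n .
\end{equation}
Let $0\le k<n$, and assume \eqref{order} for this $k$; if $k=0$ we use \eqref{start} instead. By \eqref{c2} and \eqref{glob}, with $r:=\rho_k-\tau_k^{\beta/2}$,
\[
\int_{B_r}(w_k-v)_+(t)\le C\eps\,\tau_k^{-\nu}\eta_k\qquad\text{for } t\in[t_k,t_{k+1}].
\]
Lemma \ref{poly}(iii), with $E=C\tau_k^{-\max\{1,\gamma\}}$, turns this into
\[
w_k-v\le C\eps\,\tau_k^{-\nu'}\eta_k\qquad\text{in } B_{\rho_{k+1}}\times\{t_{k+1}\}.
\]
On the other hand, Lemma \ref{pos}(i)--(ii) gives $w_k-w_{k+1}\ge c\,\eps\,2^{-k}\ge c\,\eps\,\tau_k$ on the same set. We now fix $\tau_0$ so small that
\[
C\tau^{-\nu'}\exp\big(-\tau^{-\beta/2}\big)\le c\,\tau\qquad\text{for all }\tau\le\tau_0 .
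\]
Then $v\ge w_{k+1}$ in $B_{\rho_{k+1}}\times\{t_{k+1}\}$, and \eqref{order} follows by induction.

\emph{Step 3: earlier blow-up.} Let $\delta:=(e^{2(m-1)\eps}-1)t_n$, so that $c\eps\le\delta\le C\eps$. The solution $w(t):=u(t+\delta)$ blows up at the time $S:=T-\delta$. By \eqref{order} and \eqref{scal},
\[
v(t_n)\ge u_{[2\eps]}(t_n)\ge w(t_n)\qquad\text{in } B_{3R}.
\]
Suppose, for a contradiction, that $T(u_0e^{\eps h})\ge S$. Let $t^*:=S-\eps^2$, which exceeds $t_n$ for small $\eps$. We apply \eqref{c2} on $[t_n,t^*]$, with $r=2R$. The first term on its right-hand side vanishes, and $S-t_n\le2\eps^{1/2}$. We obtain
\begin{equation}\label{small}
\int_{B_{2R}}(w-v)_+(t^*)\le C\eps^{-2\nu-\gamma}\exp\big(-c\,\eps^{-\beta/4}\big).
\end{equation}
Since $x_+$ is a blow-up point, Lemma \ref{nondeg} provides a point of $B_R$ at which $w(t^*)=u(T-\eps^2)$ exceeds $c_*\eps^{-2\gamma}$. By \eqref{typeI} and \eqref{holder}, $w(t^*)\ge\frac12c_*\eps^{-2\gamma}$ in a ball of radius $c\,\eps^{2\beta}$ about this point. In view of \eqref{vbound}, the integral in \eqref{small} is at least $c\,\eps^{2N\beta}$. This is impossible for small $\eps$. Hence $T(u_0e^{\eps h})<S\le T-c\eps$.
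\end{proof}

\begin{proof}[Proof of Theorem \ref{point}]
Every $u_{0,\xi}$ belongs to $\mathcal X$. The map $\xi\mapsto u_{0,\xi}$ is continuous into $L^\infty(M)$ and $T$ is lower semicontinuous, so $\xi\mapsto T(u_{0,\xi})$ is a Borel function. Consider the set of those $\xi$ for which either $u_{0,\xi}$ is regular, or $T(e^su_{0,\xi})=\infty$ for some $s>0$. By monotonicity only rational $s$ need be tested in both conditions, so this is a Borel set.

Varying $\xi_0$ alone multiplies the datum by a constant. By the proof of Theorem \ref{rate} and Fubini's theorem, the above set has probability one. In the second case the solution is global and bounded, by Theorem \ref{gap}. In the first it is of type I, by Lemma \ref{reg}.

For $h\in\mathcal H$ and $n\in\mathbb N$, let $\mathcal E_{h,n}$ be the set of $\xi$ such that $T(u_{0,\xi})<\infty$ and
\[
T(u_{0,\xi}\,e^{\eps h})\le T(u_{0,\xi})-|\eps|/n\qquad\text{for all } |\eps|\le1/n .
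\]
By lower semicontinuity it suffices to test rational $\eps$, so $\mathcal E_{h,n}$ is a Borel set. It is empty if $h=0$. Otherwise write $h=\sum_{j=1}^Jb_jh_j$, and regard $\mathbf b=(0,b_1,\ldots,b_J,0,\ldots)$ as a direction in the space of the $\xi$. Two points $\xi$ and $\xi+\eps\mathbf b$ with $0<|\eps|\le1/n$ cannot both lie in $\mathcal E_{h,n}$, since each would have a smaller blow-up time than the other. Thus $\mathcal E_{h,n}$ meets every line parallel to $\mathbf b$ in a finite set, and it has probability zero by Fubini's theorem. There are countably many such sets. By Proposition \ref{corner}, with probability one a regular $u_{0,\xi}$ gives at most one blow-up point.

Finally, let $u$ be of type I, with datum in $\mathcal X$ and at most one blow-up point. Since $u(T-\tau)\in C_0(M)$, Lemma \ref{nondeg} shows that $u$ is bounded up to the time $T$ outside a compact set. As $u$ is unbounded, it has a blow-up point $x_*$. By compactness and the uniqueness of $x_*$, it is bounded outside every neighbourhood of $x_*$. The two-sided estimate near $x_*$ follows from \eqref{typeI} and Lemma \ref{nondeg}.
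\end{proof}

\end{document}
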